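# Preparing entire critical ground states at the causal speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the shortest time in which the ground state of a massless free field can be produced from that of a massive one, with success measured by the many-body fidelity of the whole sample. For large samples in any dimension $d$ the answer is $R/c$, where $R$ is the radius of the smallest ball covering the sample. For a cube this is $\sqrt d\,L/2c$. In any longer time, a smooth local mass that never exceeds its initial value brings the fidelity arbitrarily close to one and leaves no hot region. In any shorter time every causal protocol fails, even with interactions and ancillas. The protocol assembles the required correlations in a small cavity and magnifies them at almost the speed of light. It also works on a harmonic lattice, and an analogous result holds for Dirac fermions in $d=1$.

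---

*Introduction.* Quantum simulators are most useful near criticality, where their ground states are also hardest to reach. A Lorentz-invariant critical system of size $L$ has a gap of order $c/L$. Adiabatic schedules adapted to the gap can run in a time proportional to its inverse [1,2], but their guarantees carry a prefactor that grows as the tolerated error shrinks.

Agarwal, Bhatt and Sondhi [3] proposed removing the mass along a superluminal front instead. The Doppler effect concentrates the excitations near the front, and in a time $L/c$ the energy density becomes small over a large part of the sample. Mitra *et al.* [4] extended this to all conformal theories in $d=1$ using hyperbolic fronts, and showed that their symmetry argument does not carry over to higher dimensions. Simulations in $d=2$ again find large cold regions [5]. These protocols relocate excitations but do not remove them from a finite sample. Excitation-free shortcuts are known for cavities with ideal moving mirrors [6], but they rely on conformal invariance in $d=1$.

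In this letter we prepare the ground state of the *whole* sample, in any dimension, with the same control as Ref. [3], the local mass. The time required does not depend on the accuracy, and we prove that it is optimal, including the numerical constant.

The idea is that a rapid increase of the mass turns the critical ground state into a state of slow, heavy particles. Only a few modes are appreciably occupied. Such a state can be built in a small cavity, where even a long sequence of operations takes little time. It can then be enlarged ballistically and converted back by removing the mass.

Several ingredients are borrowed. Wave-function magnification is used with cold atoms [7]. Control through phase imprints and flows [8], and through non-resonant spectra [9], is established for the Schrödinger equation. Our estimate of pair creation adapts the Riccati construction of Hadamard states [10]. The lower bound combines the Reeh–Schlieder property [11] with the evolved projectors familiar from circuit lower bounds [12].

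*Model.* We set $c=L=1$, so that a large sample means a large initial mass $m$. The Hamiltonian is

$$H(t)=\tfrac12\int_D\left[\pi^2+(\nabla\phi)^2+V(x,t)\phi^2\right]d^dx. \tag{1}$$

The squared local mass $V$ equals $m^2$ for $t\le0$ and vanishes for $t\ge T$. The sample $D$ is either a bounded convex domain with Dirichlet walls or, as in Ref. [3], a cube with Dirichlet walls in at least one direction and periodic conditions in the rest. Its radius is

$$R=\min_{x\in\bar D}\max_{y\in\bar D}\operatorname{dist}(x,y),$$

which is $\sqrt d/2$ for each of these cubes.

The field starts in the massive ground state. We write $\mathcal F$ for the probability of finding it at time $T$ in the massless ground state $|\Omega\rangle$.

For the lower bound we allow much more than Eq. (1). Ancillas in a product state may be placed at points of $D$. A *causal protocol* of duration $T$ is any unitary $U$ such that, for each localized operator $P$, the operator $UPU^\dagger$ commutes with the field observables farther than $T$ from $P$.

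*Results.*

**Theorem 1.** Let $\varepsilon>0$.

(a) For every $T>R$ there are constants $m_*$ and $E$ such that, for all $m\ge m_*$, some smooth profile with $0\le V\le m^2$ gives $\mathcal F\ge1-\varepsilon$ and total excess energy at most $E$. Apart from an initial uniform ramp, the profile does not depend on $m$.

(b) In a cube, the same profiles give $\mathcal F\ge1-2\varepsilon$ on the nearest-neighbor harmonic lattice, once the lattice spacing is below a threshold independent of $m$.

(c) For every $T>2R$ and every fixed $m>0$, some smooth $V\ge0$, now allowed to exceed $m^2$, gives $\mathcal F\ge1-\varepsilon$.

**Theorem 2.** For every $T<R$ there is $\varepsilon_0>0$ such that, for all sufficiently large $m$, every causal protocol has $\mathcal F\le1-\varepsilon_0$.

Restoring units, $\mathcal F\to1$ is attainable as $L\to\infty$ in time $(1+o(1))R/c$, and no sooner. For a cube with $d\le3$ this is less than the time $L/c$ that a planar front needs to cross it. The proofs are in the Supplemental Material (SM).

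*Excitations left by a sharp front.* We first check that the exactly solved front of Ref. [3] does not already achieve $\mathcal F\to1$. Take $D=(0,1)$, $k_n=n\pi$ and $\Omega_j=(k_j^2+m^2)^{1/2}$. The Bogoliubov coefficients are Klein–Gordon products on the front $t=x/v_s$. As $v_s\to1$, an integration by parts gives

$$|\beta_{nj}|^2\to\frac{4k_n}{\Omega_j}\left|\int_0^1e^{i(2k_n+\Omega_j)x}\sin k_jx\,dx\right|^2=\frac{16k_nk_j^2\sin^2[(\Omega_j-k_j)/2]}{\Omega_j\,(m^2+4k_n\Omega_j+4k_n^2)^2}.$$

For large $m$ the sum over $j$ is a Riemann sum in $s=m^2/4k_j$. The population $N_n$ of mode $n$ therefore obeys

$$\liminf_{m\to\infty}\,\liminf_{v_s\to1}N_n\ \ge\ n\int_0^\infty\frac{\sin^2s\,ds}{s\,(s+n\pi)^2}. \tag{2}$$

The lowest modes thus stay populated, contrary to the estimate $N\propto(1-v_s^{-2})^{1/2}$ of Ref. [3]. The right side of Eq. (2) is at least a constant times $1/n$, and $\mathcal F\le(1+\sum_nN_n)^{-1/2}$. Hence the global fidelity tends to zero in this limit. This does not affect the local cooling found in Ref. [3].

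*The protocol.* Fix a short time $\delta$, a small scale $\lambda$ and a heavy mass $M$, none of which depends on $m$.

1. Lower the mass uniformly from $m$ to $M$, and raise a smooth wall around a central cavity of size $\lambda$.
2. Squeeze the lowest $N$ cavity modes by prescribed amounts, using uniform mass pulses.
3. Reshape these modes into miniature copies of the lowest $N$ modes of $D$, using phase masks and waiting periods.
4. Remove the wall and magnify the copies by $1/\lambda$.
5. Lower the mass uniformly to zero in time $2\delta$.

Step 5 is far from adiabatic for the low modes. The squeezing in step 2 is chosen so that step 5 undoes it. Only step 4 takes an appreciable time.

*Relativistic magnification.* Place the origin in $D$ so that $R'=\sup_D|x|$ is close to $R$, and let $T_0=R'+\delta$. Choose a smooth increasing scale factor $\ell(t)$ that runs from $\lambda$ to $1$ on $[0,T_0]$, is constant near both ends, and satisfies $R'\dot\ell<1$. We want heavy particles to follow the velocity field $v=\mathcal H(t)x$, where $\mathcal H=\dot\ell/\ell$.

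Let $\Phi_s$ be the flow of the vector field $\mathcal H(t)\partial_t$ on the time axis, and define

$$S(x,t)=\Phi_{-|x|^2/2}(t). \tag{3}$$

A one-dimensional flow satisfies $\partial_s\Phi_s=\mathcal H(t)\,\partial_t\Phi_s$ and $\partial_t\Phi_s>0$. Hence $S_t>0$ and $\nabla S=-vS_t$. Also, $S=t$ near both ends of the interval.

A wave $e^{-iMS}$ therefore moves with velocity $v$, provided the squared mass is $M^2(S_t^2-|\nabla S|^2)$. We need this only where the wave is present. So we take the squared mass to be $M^2\mu^2$, with

$$\mu^2=1+\chi(x/\ell)\left[S_t^2\,(1-|v|^2)-1\right]. \tag{4}$$

Here $\chi\in C_c^\infty(D)$ takes values in $[0,1]$ and equals one on the modes being transported. Where $\chi(x/\ell)\neq0$ we have $|v|\le R'\dot\ell<1$, so $\mu^2>0$. For $\ell\propto t$, the level sets of $S$ are the hyperbolae of Ref. [4].

*Speed limit.* The usual argument from two-point correlations [13] gives half the diameter of $D$. This can be less than $R$: for a cube with one Dirichlet direction it is $\sqrt{d+3}/4$. Theorem 2 says that the future light cone of a *single* point must cover the sample. Otherwise the final state would be singled out by finitely many commuting tests, each blind to some open region. The Reeh–Schlieder property would then let an excited state pass all of them.

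*Lattice effects.* After the initial ramp, the protocol involves only masses, frequencies and wave numbers of order $1/L$, with prefactors fixed by the accuracy and by $T/R$. Band curvature therefore becomes irrelevant for large $L$, which is the content of Theorem 1(b). The initial mass may even exceed the bandwidth, so the initial state can be arbitrarily close to a product state.

*Fermions.* Consider the Dirac field on $D=(-\frac12,\frac12)$ with the boundary conditions of Ref. [3], namely $\sigma_x\psi=\pm\psi$ at $x=\pm\frac12$. We use both of its mass terms:

$$h=-i\sigma_z\partial_x+m(x,t)\sigma_x+W(x,t)\sigma_y. \tag{5}$$

The second mass $W$ vanishes at the start and the end, and serves only to build the cavity.

**Theorem 3.** The fidelity statements of Theorems 1(a), 1(c) and 2 hold for Eq. (5), with $R=\frac12$. In part (a), both masses stay between $0$ and the initial mass $m$.

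*Summary and conclusions.* The optimal time for preparing a free critical ground state in full is $R/c$, and local control of the mass attains it. The result is asymptotic: the proof gives no useful estimate of $m_*$, and the waiting times must be finely tuned. Theorem 2 concerns the continuum and excludes classical communication faster than $c$. Whether interacting critical ground states can be reached in the same time is not addressed here.

---

# Supplemental Material

## I. Formalism for free bosons

### A. Method of solution

#### 1. General principle

Let $K=-\Delta$ on $D$, with real eigenfunctions $e_n$ and eigenvalues $\omega_n^2$. By Weyl's law, $\omega_n\ge\text{const}\cdot n^{1/d}$. For static $V$, put $B=(K+V)^{1/2}$ and

$$a=(B^{1/2}\phi+iB^{-1/2}\pi)/\sqrt2 .$$

This identifies the state space of each static Hamiltonian with the Fock space over $L^2(D)$.

A *stage* is a time interval with $V$ static near both ends. It acts as $a\mapsto\alpha a+\beta a^\dagger$. By Shale's theorem [14] it is implemented by a unitary exactly when the Hilbert–Schmidt norm $\|\beta\|_2$ is finite. The vacuum then survives with probability $\det(1+\beta\beta^\dagger)^{-1/2}$, and otherwise this probability is zero. Stages compose by

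$$\alpha=\alpha_2\alpha_1+\beta_2\bar\beta_1,\qquad\beta=\alpha_2\beta_1+\beta_2\bar\alpha_1. \tag{S1}$$

For a single oscillator, $\operatorname{arsinh}|\beta|$ is subadditive under composition. We measure distances between states in norm, up to a phase. By unitarity, the errors of successive stages at most add.

For orthonormal $f_1,\dots,f_N$ and $|z_n|<1$, define the normalized state

$$|z;f\rangle\propto\exp\Big[\tfrac12\sum_{n\le N}z_n\,a^\dagger(f_n)^2\Big]|0\rangle .$$

We will use the following continuity property.

**(C)** Given $N$, a compact set of $z$, and $\eta>0$, there is $\eta'>0$ with this property. If $g$ and $f$ are orthonormal families, $\|\beta\|_2\le\eta'$, and $\|\alpha g_n-f_n\|\le\eta'$ for $n\le N$, then the stage takes $|z;g\rangle$ to within $\eta$ of $|z;f\rangle$.

To see this, use the polar decomposition. The stage is a squeezing with Hilbert–Schmidt parameter at most $\|\beta\|_2$, followed by a one-particle unitary within $\|\beta\|^2$ of $\alpha$. The squeezing moves a state $\Psi$ by at most $C\|\beta\|_2\|(\hat n+1)\Psi\|$, where $\hat n$ is the number operator. Finally, $|z;f\rangle$ is uniformly continuous in $f$.

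#### 2. Suppression of pair creation

**Lemma 1.** Consider a stage $V=M^2q(x,t/\tau)$ of duration $\tau$, with $M\ge1$ and $M\tau$ bounded below. Let $q$ range over smooth functions that

- are uniformly bounded, together with their derivatives of each order;
- are independent of $x$ outside a fixed compact subset of $D$;
- satisfy $K/M^2+q\ge c_0>0$.

With $\Lambda=(1+K/M^2)^{1/2}$, we have for every $k$

$$\|\Lambda^k\beta\Lambda^k\|\le C_k(M\tau)^{-k},\qquad\|\beta\|_2\le C_kM^{d/2}(M\tau)^{-k}. \tag{S2}$$

For $q$ independent of $x$, the first bound also holds for a single oscillator $K=\omega^2$, uniformly in $\omega$.

*Proof.* Put $\kappa=1/(M\tau)$, and let primes denote derivatives in $t/\tau$. The field equation is

$$\kappa^2\phi''+b^2\phi=0,\qquad b=(\Lambda^2+q-1)^{1/2}.$$

Say that $X$ has *order* $r$ if $\Lambda^\sigma X\Lambda^{-\sigma-r}$ and each of its time derivatives is uniformly bounded, for every real $\sigma$.

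Multiplication by $q$ has order $0$. For even $\sigma\ge0$ this follows from the Leibniz rule and interior elliptic estimates, and for other $\sigma$ by interpolation and duality. Induction on $j$, using $b^2\ge c_0$, shows that $\|b^{2j}u\|$ and $\|\Lambda^{2j}u\|$ are uniformly equivalent. The same then holds for all real powers.

The equation $bX+Xb=G$ is solved by

$$X=\int_0^\infty e^{-\rho b}\,G\,e^{-\rho b}\,d\rho .$$

Since $\|b^{1/2}e^{-\rho b}\|\le C\rho^{-1/2}$ and $\|e^{-\rho b}\|\le e^{-\rho\sqrt{c_0}}$, the solution gains half a power of $\Lambda$. Applied to $bb'+b'b=q'$ and its successive derivatives, this shows that $b'$ has order $0$. Differentiating $bX+Xb=G$ then shows that $X$ has order $r-\frac12$ whenever $G$ has order $r$.

Set $Z_0=b$ and define $Z_j$ recursively by

$$bZ_j+Z_jb=-iZ_{j-1}'-\sum_{0<l<j}Z_lZ_{j-l}. \tag{S3}$$

For $j\ge1$, $Z_j$ has order $-j/2$ and vanishes near the ends of the stage. For even $p$, the sum $Z=\sum_{j\le p}\kappa^jZ_j$ satisfies

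$$i\kappa Z'+Z^2-b^2=\kappa^{p+1}\mathcal R,$$

with $\mathcal R$ of order $-p/2$. Hence $\xi=i\kappa\phi'-Z\phi$ obeys

$$i\kappa\xi'=-Z\xi-\kappa^{p+1}\mathcal R\phi. \tag{S4}$$

Take positive-frequency initial data, so that $\phi=(2b)^{-1/2}f$ and $\xi=0$. At the end of the stage, $\bar\beta f=-(2b)^{-1/2}\xi$.

For integer $\sigma$, the quantity $\|b^\sigma\phi\|^2+\|b^{\sigma-1}\kappa\phi'\|^2$ has a bounded logarithmic derivative, so it changes by a bounded factor. In Eq. (S4), $b$ is self-adjoint and $(Z-b)/\kappa$ has order $0$. Gronwall's inequality for $\|b^\sigma\xi\|$ therefore gives

$$\|\Lambda^{\sigma+1/2}\bar\beta f\|\le C\kappa^p\,\|\Lambda^{\sigma-(p+1)/2}f\| .$$

Taking $\sigma=k$ and $p=4k$ proves the first bound. The second follows because $\|\Lambda^{-k}\|_2\le CM^{d/2}$ for $k>d/2$. ∎

#### 3. Uniform ramps

**Lemma 2.** Fix $\delta>0$. Any two masses $m_2\ge m_1\ge1$ can be joined, in either direction, by a smooth monotone uniform ramp of duration $\delta$ with

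$$|\beta(\omega)|\le C_k(\omega+m_1)^{-k}\quad\text{for all }k.$$

The constants do not depend on $\omega$, $m_1$ or $m_2$.

*Proof.* In step $j=0,1,\dots$, go from $2^jm_1$ to $\min(2^{j+1}m_1,m_2)$ with a fixed smooth shape, in time $\delta_j=2^{-j/2}\delta/4$. These times sum to less than $\delta$. Lemma 1 gives

$$|\beta_j|\le C_k\left[\delta_j(\omega+2^jm_1)\right]^{-k}\le C_k'(\omega+2^jm_1)^{-k/2}.$$

Sum over $j$ using subadditivity, and rename $k$. Time reversal gives the downward ramp. ∎

#### 4. Modes of the cavity

Let $Y\supset\bar D$ be a rectangular box centered at the origin, whose inverse squared side lengths are rationally independent. Its Dirichlet eigenvalues $\varpi_n^2$ are then simple. Call the real eigenfunctions $g_n$.

Let $w\ge0$ be smooth, vanish exactly on $\bar Y$, and equal one outside $2Y$. The wall is

$$W_\lambda(x)=\lambda^{-4}w(x/\lambda).$$

In *cavity units*, $y=x/\lambda$ and $s=t/\lambda$, the operator $K+W_\lambda$ becomes $-\Delta+\lambda^{-2}w$ on $D/\lambda$. Denote its eigenvalues by $\nu_n^2$ and its eigenfunctions by $g_n^\lambda$.

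**Lemma 3.** As $\lambda\to0$ we have $\nu_n\to\varpi_n$ and, with suitable signs, $g_n^\lambda\to g_n$ in $L^2(\mathbb R^d)$. Moreover $\nu_n\ge\text{const}\cdot n^{1/(2d)}$, uniformly for small $\lambda$.

*Proof.* The min-max principle gives $\nu_n\le\varpi_n$. So $g_n^\lambda$ is bounded in $H^1$, and $\int w|g_n^\lambda|^2\le\lambda^2\varpi_n^2$. By Rellich's theorem, subsequences converge in $L^2$ to orthonormal functions in $H_0^1(Y)$. These are Dirichlet eigenfunctions with eigenvalues $\lim\nu_n^2\le\varpi_n^2$. Induction on $n$ identifies them as $\pm g_n$.

Neumann bracketing along the boundary of $2Y$ gives

$$\nu_n^2\ge\min\{\text{const}\cdot(n-1)^{2/d},\ \lambda^{-2}\}.$$

Dropping $w$ gives $\nu_n\ge\lambda\omega_n$. If $\nu_n\ge\lambda^{-1}$, multiplying the two bounds gives $\nu_n^2\ge\omega_n$. The claim follows in either case. ∎

For $V=W_\lambda+\lambda^{-2}u(s)^2$, the modes $g_n^\lambda$ decouple exactly. They are oscillators with frequencies $(\nu_n^2+u^2)^{1/2}$ in cavity units.

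#### 5. Masks and the magnifier

Let $\zeta(t)$ rise smoothly from $0$ to $1$ during a stage, and be constant near its ends.

**Lemma 4.** Fix a small $\lambda$ and let $M\to\infty$. Each of the following stages has $\|\beta\|_2\to0$.

(i) *Mask.* Let $\theta\in C_c^\infty(Y)$ be real, and apply $V=M^2+W_\lambda+2M\dot\zeta\,\theta(x/\lambda)$ for any fixed time $t_0$. Then $e^{iMt_0}\alpha\to e^{-i\theta(x/\lambda)}$ strongly.

(ii) *Magnifier.* Apply $V=M^2\mu^2+(1-\zeta)W_\lambda$ for time $T_0$, with $\mu$ from Eq. (4). If $f\in C_c^\infty(D)$ and $\chi=1$ on its support, then $e^{iMT_0}\alpha\,[\lambda^{-d/2}f(\cdot/\lambda)]\to f$.

*Proof.* Lemma 1 gives $\|\beta\|_2\to0$, so $\alpha$ stays bounded. Insert

$$\phi=(2MS_t)^{-1/2}\,\psi\,e^{-iMS}$$

into the field equation, with $\psi$ smooth and compactly supported in $D$. In case (i) take $S=t$ and $v=0$. In case (ii) take $S$ from Eq. (3) and $\theta=0$.

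The leading terms cancel, because $S_t^2-|\nabla S|^2$ equals the coefficient of $M^2$ in $V$ on the support of $\psi$. Using $\nabla S=-vS_t$, the next terms cancel if

$$\partial_t\psi+v\cdot\nabla\psi+\tfrac12(\nabla\cdot v)\psi=-i\dot\zeta\theta\psi. \tag{S5}$$

The solutions are $\psi=e^{-i\zeta\theta}\psi|_{t=0}$ in case (i) and $\psi=\ell^{-d/2}f(x/\ell)$ in case (ii).

The remainder is $O(M^{-1/2})$ in $L^2$. By the energy inequality, the exact solution with the same initial data differs from $\phi$ by $O(M^{-1/2})$ in the energy norm. Since $B\ge M$ at the ends, its amplitude $a$ differs by $O(M^{-1})$.

Near both ends $S=t$ and $\psi$ is static. There $(B/M)^{\pm1/2}\psi\to\psi$, so the positive-frequency amplitude is $e^{-iMt}\psi+o(1)$ and the negative-frequency amplitude is $o(1)$. This proves (ii), and (i) follows by density. ∎

#### 6. Reshaping modes

Write $p_a=|g_a\rangle\langle g_a|$. A *circuit* is a finite product of masks $e^{-i\theta}$ and phase gates $e^{-i\vartheta p_a}$ on $L^2(Y)$.

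**Lemma 5.** For any orthonormal $f_1,\dots,f_N\in L^2(Y)$, a circuit takes $g_1,\dots,g_N$ arbitrarily close to $f_1,\dots,f_N$.

*Proof.* Consider the bounded self-adjoint $G$ for which every $e^{itG}$ is a norm limit of circuits. By the Trotter and commutator formulas, they form a real vector space closed under $i[\cdot,\cdot]$. This space contains every $p_a$ and every $\theta$. For $a\ne b$ it therefore contains

$$-[p_a,[p_b,\theta]]=\langle g_a,\theta g_b\rangle\left(|g_a\rangle\langle g_b|+|g_b\rangle\langle g_a|\right).$$

The coefficient is nonzero for some $\theta$, because $g_ag_b\not\equiv0$. One more commutator with $p_a$ gives the imaginary off-diagonal generator. So every unitary on the span of finitely many $g_a$ is a limit of circuits. It remains to approximate the $f_n$ by an orthonormal family in such a span. ∎

### B. Solution of the problem

#### 1. Proof of Theorem 1(a)

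Choose the origin and $\delta$ so that $R'+7\delta<T$, and fix $\eta>0$. We choose the remaining parameters in the order given. No choice depends on a later one.

*The target.* The last stage is the ramp of Lemma 2 from $M$ to $1$, followed by a fixed smooth ramp from $1$ to $0$ in time $\delta$. By Lemmas 1 and 2 it has $|\beta(\omega_n)|\le C_k\omega_n^{-k}$, uniformly in $M$.

The state that this stage maps exactly to $|\Omega\rangle$ is a product of squeezed vacua in the modes $e_n$. For some $N$ independent of $M$, it lies within $\eta$ of $|z;e\rangle$, where $z=z(M)$ stays in a fixed compact set. Choose orthonormal $f_n\in C_c^\infty(D)$ so close to $e_n$ that it lies within $2\eta$ of $|z;f\rangle$. Take $\chi=1$ on their supports, and take $\eta'$ from (C).

*The circuit.* By Lemma 5, fix a circuit of $J$ gates that takes each $g_n$, $n\le N$, to within $\eta'/2$ of $f_n$.

*The working mass.* In cavity units the heavy mass is $u=\lambda M$. By Lemmas 2 and 3, a ramp between $u=m_0$ and any larger value has $\|\beta\|_2\to0$ as $m_0\to\infty$, uniformly in $\lambda$ and $M$. Choose $m_0$ so that this norm is small compared with both $\eta$ and $\eta'/(J+1)$.

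We also require the numbers $(\varpi_n^2+m_0^2)^{1/2}$ to be rationally independent. As analytic functions of $m_0$ they have distinct branch points, so they are linearly independent. The requirement thus excludes only countably many $m_0$.

A *hold* is a wait at $u=m_0$. Kronecker's theorem and compactness give the following property.

**(H)** For any $N'$ and any tolerance there is $s_0$ such that a hold of length at most $s_0$ realizes any prescribed phases on the first $N'$ modes, within that tolerance. Since $\nu_n\to\varpi_n$, the same $s_0$ serves for all small $\lambda$.

*The squeezing.* Identify the squeezed vacua of one oscillator with the hyperbolic disc, placing $z$ at distance $\operatorname{artanh}|z|$ from the origin. Bogoliubov maps are isometries, and holds are rotations about the origin.

Let a *pulse* add a weak, short, positive bump to $u^2=m_0^2$. It moves the origin of disc $n$ by $\rho_n=\operatorname{arsinh}|\beta(\nu_n)|$. To first order in the amplitude, $\beta$ is proportional to the Fourier transform of the bump at twice the mode frequency. This is nonzero for $n\le N$ if the bump is short. We can therefore fix a pulse for which $\rho_1,\dots,\rho_N$ are bounded below for small $\lambda$.

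A rotation followed by a pulse takes a point at distance $r$ to any chosen distance in $[\,|r-\rho_n|,\ r+\rho_n]$. So $p\ge2$ pulses, with suitable rotations between and after them, take the origin to any point within distance $p\rho_n$. Fix $p$ so that this range includes all the possible $z_n$, $n\le N$.

Now choose $N'\ge N$ large enough for three purposes.

- The modes $n>N'$ end within $\eta$ of their vacuum, whatever the holds. This is possible because $\sum_{n>N'}\sinh^2(p\rho_n)\to0$ uniformly in $\lambda$, by Lemmas 1 and 3.
- Every phase gate of the circuit acts on a mode $a\le N'$.
- The images of $g_1,\dots,g_N$ after each gate have components beyond mode $N'$ that are small compared with $\eta'/(J+1)$.

We steer the modes $n\le N$ to $z_n$, and the modes $N<n\le N'$ back to the origin. Only bounded regions of finitely many discs are involved. Hence (H), with a small enough tolerance, produces a state within $2\eta$ of $|z;g^\lambda\rangle$. We also take the tolerance small compared with $\eta'/(J+1)$. This fixes $s_0$.

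*The scale $\lambda$.* After the squeezing we hold once more, ramp up to $u=\lambda M$, and run the circuit. Each phase gate is realized by a ramp down to $m_0$, a hold, and a ramp back. By (H), the hold can cancel the phases of the two ramps and supply the desired ones.

All these uniform operations take a bounded time in cavity units, independently of $\lambda$ and $M$. Choose $\lambda$ so small that they take a physical time less than $\delta$. Also require $\|g_n^\lambda-g_n\|$, for $n\le N'$, to be small compared with $\eta'/[(J+1)N']$. The masks are realized by Lemma 4(i), in total time $\delta$, and the magnifier follows the circuit.

*The mass $M$.* Take $M$ so large that the errors of Lemma 4 are small compared with $\eta'/(J+1)$, on the finitely many vectors involved, and so that $V\ge0$ during the masks. We also require each of the first two stages to leave the vacuum within $\eta$ of the vacuum. For the initial ramp from $m$ to $M$, this holds uniformly in $m\ge M$ by Lemma 2. For the raising of the wall, $V=M^2+\zeta W_\lambda$ over time $\delta$, it holds by Lemma 1.

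*The holds.* The hold lengths are chosen last, in $[0,s_0]$. The extra hold after the squeezing cancels the phases of the following ramp. It also cancels the mode-independent factors $e^{-iMt_0}$ and $e^{-iMT_0}$ of Lemma 4.

*The total error.* The initial ramp, the wall and the first descent to $m_0$ cost $\eta$ each. The squeezing costs $2\eta$.

By Eq. (S1), the section from the extra hold through the magnifier has $\|\beta\|_2\le\eta'$. Its $\alpha$ takes each $g_n^\lambda$, $n\le N$, to within $\eta'$ of $f_n$. By (C), this section costs $\eta$. Approximating the target costs $2\eta$.

The final state is thus within $8\eta$ of $|\Omega\rangle$. Hence $\mathcal F\ge1-64\eta^2$, which is at least $1-\varepsilon$ for small $\eta$.

The duration is at most $4\delta+T_0+2\delta=R'+7\delta$. Waiting at $V=0$ until time $T$ does not change $\mathcal F$. After the initial ramp the profile is one fixed smooth function, and we let $m_*^2$ be its maximum.

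*The energy.* The excess energy is $\|K^{1/4}\beta\|_2^2$. In Eq. (S1), let stage 1 be the initial ramp and stage 2 the fixed remainder. By Lemma 2, $\|\alpha_1\|$ and $\|K^{1/4}\beta_1\|_2$ are bounded uniformly in $m$. By the energy inequality, $\alpha_2$ is bounded on the domain of $K^{1/4}$. Lemma 1, applied with its mass parameter set to one, shows that $\|K^{1/4}\beta_2\|_2$ is finite. This gives the bound $E$. ∎

#### 2. Proof of Theorem 1(b)

Each lattice frequency is at least $2/\pi$ times the continuum frequency with the same wave vector. So $M$ can be chosen above such that the initial ramp costs at most $\eta$ on every lattice as well.

Consider the fixed remainder of the profile. Extend the fields oddly, and $V$ evenly, across the Dirichlet walls. The extended $V$ is smooth and periodic. By the discrete Leibniz rule, multiplication by $V$ has order $0$ uniformly in the lattice spacing. The proof of Lemma 1 then gives the uniform bound

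$$|\beta_{nn'}|\le C_k(\omega_n\omega_{n'})^{-k}.$$

A continuum solution that starts in a single mode is smooth. It therefore satisfies the lattice equation up to an error quadratic in the spacing. By the energy inequality, each $\beta_{nn'}$ converges to its continuum value. Dominated convergence gives convergence of $\beta$ in Hilbert–Schmidt norm, and hence of $\det(1+\beta\beta^\dagger)^{-1/2}$.

In the continuum this remainder cost at most $7\eta$. The total error on the lattice is thus at most $8\eta+o(1)$. ∎

#### 3. Proof of Theorem 1(c)

The construction is unchanged if the final fixed ramp ends at mass $m$ instead of $0$. Omitting the initial ramp, it then takes the vacuum at a large mass close to the vacuum at mass $m$.

Vacua are invariant under time reversal. So the reversed profile takes the vacuum at $m$ equally close to the vacuum at the large mass. Follow it by the protocol of part (a), joining the two large masses by a ramp of Lemma 2. The duration is at most $2R'+14\delta$. ∎

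## II. Causal lower bound

We prove Theorem 2. Put $\delta=(R-T)/4$.

### A. Replacing the initial state by a product state

As a mathematical device, evolve the initial fields through the ramp of Lemma 2 from $m$ up to $M$. From the evolved fields form

$$\tilde a_M=(M^{1/2}\phi+iM^{-1/2}\pi)/\sqrt2 .$$

These operators are canonical. By finite propagation speed, $\tilde a_M(f)$ involves only the initial fields within distance $\delta$ of the support of $f$.

In mode $n$ we have $\tilde a_M=\alpha_na_n+\beta_na_n^\dagger$, with coefficients bounded by $C(1+\omega_n)^{1/2}$. Along a subsequence $M\to\infty$ they converge for every $n$. The limit $\tilde a$ is canonical, and by Lemma 2 it has $|\beta_n|\le C_k(\omega_n+m)^{-k}$. Its vacuum $|\tilde0\rangle$ is therefore within $o(1)$ of the initial state as $m\to\infty$.

For $f\in C_c^\infty(D)$ the mode coefficients decay rapidly, so the associated Weyl operators converge strongly. Hence $\tilde a(f)$ has the same localization as $\tilde a_M(f)$.

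Partition $D$ into cells $Q_1,\dots,Q_J$ of diameter less than $\delta$. Since $L^2(D)=\bigoplus_jL^2(Q_j)$, the Fock space of $\tilde a$ factorizes over the cells. Let $P_j$ project onto the $\tilde a$-vacuum in $Q_j$ and onto the initial states of the ancillas there. The $P_j$ commute, and $P_j$ is localized within $\delta$ of $Q_j$. Their product projects onto the single vector $\Psi_0=|\tilde0\rangle\otimes|\text{ancillas}\rangle$.

### B. The Reeh–Schlieder property in the sample

For any ball $O\subset D$, the vectors $X|\Omega\rangle$, with $X$ bounded and localized in $O$, are dense. We recall the argument. It suffices to show that a one-particle vector $\psi$ vanishes if it is orthogonal to $K^{\pm1/4}f$ for all $f\in C_c^\infty(O)$.

Let $f$ be supported in a smaller ball. By finite propagation speed, $\langle\psi,e^{it\sqrt K}K^{-1/4}f\rangle$ vanishes for small $|t|$. It extends analytically to the upper half-plane, so it vanishes for all $t$. Each eigencomponent of $\psi$ then vanishes on the smaller ball. Being real-analytic, it vanishes everywhere.

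### C. Bound on the fidelity

By the definition of $R$, for each cell there is a ball $O_j\subset D$ at distance greater than $R-2\delta=T+2\delta$ from $Q_j$. Fix a unit vector $|1\rangle$ orthogonal to $|\Omega\rangle$. Choose $X_j$ localized in $O_j$ with

$$\|X_j|\Omega\rangle-|1\rangle\|\le\frac1{2J}.$$

These choices do not depend on $m$ or on the protocol.

Let $U$ be causal, and put $\Psi=U\Psi_0$ and $P_j'=UP_jU^\dagger$. Then $P_j'$ commutes with $X_j$ and fixes $\Psi$, so $(1-P_j')X_j\Psi=0$.

Suppose that $\|\Psi-|\Omega\rangle\otimes\gamma\|\le\eta$ for some ancilla state $\gamma$. Then

$$\|(1-P_j')\,|1\rangle\otimes\gamma\|\le\frac1{2J}+\eta\|X_j\| .$$

Since $\prod_jP_j'=|\Psi\rangle\langle\Psi|$, a telescoping sum gives

$$1-\eta\le\big\|(1-|\Psi\rangle\langle\Psi|)\,|1\rangle\otimes\gamma\big\|\le\frac12+\eta\sum_j\|X_j\| .$$

Hence $\eta\ge\eta_0=\left[2+2\sum_j\|X_j\|\right]^{-1}$.

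For large $m$ the true final state is within $\eta_0/2$ of $\Psi$. Its squared distance from the nearest vector $|\Omega\rangle\otimes\gamma$ equals $2-2\sqrt{\mathcal F}$. Therefore $\sqrt{\mathcal F}\le1-\eta_0^2/8$. ∎

## III. Formalism for free fermions

We prove Theorem 3 by supplying the fermionic version of each step above.

*States.* A state is specified by the projection $P$ onto its occupied orbitals. The distance $\|P-P'\|_2$ is preserved by the evolution, so errors again add. The squared distance from the Dirac sea is the mean number of excitations, which bounds $1-\mathcal F$. Now $\beta$ denotes the blocks of the propagator that connect positive and negative energies.

*Pair creation.* Let $K$ be the square of the massless Dirac operator. It commutes with $\sigma_x$. We always take $W$ and $\partial_xm$ compactly supported in $D$. Solutions obey $\ddot\psi+(h^2+i\dot h)\psi=0$, where

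$$h^2=K+m^2+W^2+(\partial_xm)\sigma_y-(\partial_xW)\sigma_x .$$

This is the equation of Lemma 1 with $b=|h|/M$, a Hermitian matrix $q$, and an extra term $\kappa q_1$. Here $q_1=ih'/M$ has order $0$ and vanishes near the ends of the stage.

Add $q_1$ to the right side of Eq. (S3) for $j=1$. Then Eq. (S4) and both energy estimates hold as before. At the ends, $\xi=(h-|h|)\psi/M$ measures the negative-energy part of $\psi$. Starting from $Z_0=-b$ treats the other block. Thus Lemmas 1 and 2 hold, with $\arcsin|\beta|$ as the subadditive quantity.

*The cavity.* Take $Y=D$ and $W_\lambda=\lambda^{-3}w(x/\lambda)$, cut off smoothly within $\lambda^2$ of the ends of $D$. The operator $-i\sigma_z(\partial_x+W_\lambda\sigma_x)$ anticommutes with $\sigma_x$. For a uniform mass $u$ in cavity units, the dynamics therefore splits into blocks

$$\begin{pmatrix}u&\nu_n\\ \nu_n&-u\end{pmatrix}.$$

The $\nu_n$ are the singular values of $\partial_y+\tilde W$, where $\tilde W(y)=\lambda W_\lambda(\lambda y)$, with a zero boundary value at the left end. The two basis vectors of a block are the associated singular vectors, and have $\sigma_x=\pm1$.

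The inverse of this operator has kernel

$$\Theta(y-y')\exp\Big[-\int_{y'}^y\tilde W\Big].$$

On $(4D)^2$ this converges in $L^2$ to $\Theta(y-y')1_D(y)1_D(y')$, by dominated convergence. Outside $2D$ the wall has height $\lambda^{-2}$, except in two layers of width $\lambda$, and the whole interval has length $1/\lambda$. So the rest of the kernel has squared norm $O(\lambda)$.

The inverses thus converge in Hilbert–Schmidt norm. Consequently $\nu_n\to(n-\frac12)\pi$, the basis vectors converge to those of the sample, and $\nu_n\ge\text{const}\cdot n^{1/2}$. This replaces Lemma 3.

*The magnifier.* Use $m(x,t)=M\mu$ and $W=(1-\zeta)W_\lambda$. Where $\chi(x/\ell)=1$, let $\mathsf e$ be the smooth real unit eigenvector of $-S_x\sigma_z+\mu\sigma_x$ with eigenvalue $S_t$. Insert

$$\psi=e^{-iMS}(A\,\mathsf e+\psi_1/M)$$

into the Dirac equation. The terms of order $M$ cancel. The terms of order one can be solved for $\psi_1$ exactly when their component along $\mathsf e$ vanishes.

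We have $\mathsf e^T\sigma_z\mathsf e=v$, while $\mathsf e^T\sigma_y\mathsf e=\mathsf e^T\partial_t\mathsf e=0$. The condition is therefore Eq. (S5) for $A$, with $\theta=0$. The remainder is $O(1/M)$, and by unitarity so is the error.

The map $\psi\mapsto\sigma_z\bar\psi$, with $W\mapsto-W$, gives the negative-energy solutions. Hence wave functions with $\sigma_x=\pm1$ are magnified with phases $e^{\mp iMT_0}$.

*Assembly.* The state required before the last ramp is block diagonal. Up to a small error, uniformly in $M$, it differs from the Dirac sea in only $N$ blocks. The cavity modes are already miniature copies of these blocks, so no circuit is needed.

The limiting spectrum is simple, so (H) holds. Bloch spheres replace the hyperbolic discs. A weak, short pulse tilts sphere $n$ by an angle $\rho_n\le\pi/2$, and $\rho_n>0$ for $n\le N$ by the same first-order argument. With suitable holds, $p\ge2$ pulses reach every polar angle in $[0,\min(p\rho_n,\pi)]$.

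As $M\to\infty$, the energy eigenvectors of each block tend to its $\sigma_x=\pm1$ basis vectors. The magnifier maps the Dirac sea to the Dirac sea up to $o(1)$ in Hilbert–Schmidt norm. It transports the finite-rank deviation from the sea as just shown. The choices of Sec. I B 1 then give part (a). Part (c) follows from the time reversal $\psi\mapsto\sigma_x\bar\psi$.

*Lower bound.* Along a subsequence, the propagators of the ramps from $m$ to $M$ converge block by block. The limit is a unitary that enlarges supports by at most $\delta$. Define $\tilde a$ as the initial field transformed by this unitary. Let $|\tilde0\rangle$ have its $\sigma_x=-1$ component filled and its $\sigma_x=+1$ component empty. By Lemma 2 this state is within $o(1)$ of the initial state, and it factorizes over the cells with even projectors $P_j$.

The argument of Sec. II B applies separately to positive and negative energies. Take $|1\rangle$ to be a particle–hole state, and keep only the even parts of the $X_j$. Section II C then applies unchanged. ∎
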